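\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Gr}{Gr}

\title{Symmetric quadratic relations and almost sure\\
spectral gaps of the corresponding spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be a subspace of dimension $r$ in $\C^d\ot\C^d$. The orthogonal
projection onto $R$, repeated on all bonds of a chain, defines a translation
invariant Hamiltonian. Its zero modes form the homogeneous components of the
quadratic algebra with relations $R$. We give a purely algebraic condition
under which this Hamiltonian has a spectral gap. The condition applies when
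$R$ consists of symmetric tensors or of skew tensors, and it holds, for
instance, if every nonzero tensor in $R$ has rank greater than $2r^2$. Nothing
is assumed about the size of the singular values or about the angle between
neighboring projections.

We apply this to the question whether a typical translation invariant
frustration-free Hamiltonian is gapped. For random projections with $d>2$ a gap
has been obtained with positive probability, or with probability tending to
one as $d\to\infty$. We prove that, for every $r$, the probability is exactly
one for random symmetric interactions with $d\geq 2r^2+1$ and for random skew
interactions with $d\geq 2r^2+2$. The exceptions lie in a proper algebraic
subvariety. For skew interactions of rank about $3d^2/8$ or more we prove the
opposite: the chain is frustration-free, and it is gapless with probability
one.
\end{abstract}

\section{Spin chains, quadratic algebras, and notations}
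\label{s1}

Let $V=\C^d$ with the standard Hermitian product and the standard basis
$e_1,\dots,e_d$. Let $R$ be a subspace of $V\ot V$ of dimension $r\geq1$, and
$P$ the orthogonal projection onto $R$. We write $P_x$ for the operator on
$V^{\ot n}$ given by $P$ in the factors $x,x+1$, and put
\[
H_n=\sum_{x=1}^{n-1}P_x,\qquad G_n=\ker H_n=\bigcap_{x=1}^{n-1}\ker P_x ,
\]
with $G_0=\C$ and $G_1=V$. Note that $G_{i+j}\subset G_i\ot G_j$. The chain is
called frustration-free if $G_n\neq0$ for all $n$. This is the case whenever
$r<d$. Indeed, $r$ quadrics in $\mathbb P^{d-1}$ have a common point, so
$P(v\ot v)=0$ for some $v\ne0$, and then $v^{\ot n}\in G_n$.

For $n\geq2$ let $\gamma_n=\gamma_n(R)$ be the least positive eigenvalue of
$H_n$. We say that $R$ is \emph{gapped} if $\inf_n\gamma_n>0$, and
\emph{gapless} otherwise.

Consider the quadratic algebra $\mathcal A_R=T(V)/(R)$. The space $G_n$ is the
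orthogonal complement of the degree $n$ part of the ideal $(R)$. Hence the
Hilbert series of $\mathcal A_R$ is $h_R(t)=\sum_n\dim G_n\,t^n$.

Put $Z=\C^r$ with the standard Hermitian product. A \emph{presentation} of $R$
is a linear map $\pi:V\ot V\to Z$ with kernel $R^\perp$. Thus $\pi=\pi P$, and
the other presentations are $g\pi$, $g\in GL(Z)$. In coordinates,
\[
\pi(v\ot w)=(v^TA_1w,\dots,v^TA_rw),
\]
where the complex conjugates of the $d\times d$ matrices $A_\alpha$ are the
coefficient matrices of a basis of $R$. We write $\pi_x$ for $\pi$ applied to
the factors $x,x+1$, so that $\ker\pi_x=\ker P_x$. The map
$\pi'(v\ot w)=\pi(w\ot v)$ is a presentation for the chain read from right to
left.

We say that $R$ has \emph{definite parity} if $R\subset S^2V$ or
$R\subset\Lambda^2V$. This means that $A_\alpha^T=\pm A_\alpha$, with the same
sign for all $\alpha$. For a subspace $R'\subset V\ot V$ let $\supp R'$ be the
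smallest subspace $W\subset V$ such that $R'\subset W\ot W$. If $R'$ has
definite parity, then $\dim\supp R'$ is the codimension of the common kernel
of its coefficient matrices. We call a subspace $R$ of definite parity
\emph{wide} if
\begin{equation}
\label{wide}
\dim\supp R'>2r\dim R'\qquad\text{for every nonzero subspace }R'\subset R .
\end{equation}
For example, $R$ is wide if all its nonzero elements have rank greater than
$2r^2$. Condition (\ref{wide}) does not involve the Hermitian structure.

Let $E$ be one of the spaces $V\ot V$, $S^2V$, $\Lambda^2V$. A \emph{random}
subspace of $E$ is a point of the Grassmannian $\Gr(r,E)$ chosen according to
the unitarily invariant probability measure, or a real point chosen according
to the orthogonally invariant one. All we need to know about these measures is
that a proper algebraic subvariety of $\Gr(r,E)$ is a null set.

The problem we consider is whether a random $R$ is gapped. It was put in this
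form by Lemm \cite{Le}, and it is the one-dimensional case of the question of
Jauslin and Lemm \cite{JL} whether a typical translation invariant
frustration-free Hamiltonian has a gap. For $d=2$, $r=1$, $E=V\ot V$ the
classification of Bravyi and Gosset \cite{BG} gives a gap with probability
one. The case $E=S^2V$, in which the bonds carry no orientation, is the random
model studied for $r=1$ by Hunter-Jones and Lemm \cite{HL}. Translation
invariance is essential here, since Movassagh \cite{Mo} showed that
interactions chosen independently on all bonds give a gapless system with
probability one. Our answers are Propositions \ref{p3.2} and \ref{p3.3}.

\section{Extension of ground states and the spectral gap}
\label{s2}

In this section no parity is assumed. Fix a presentation $\pi$ of $R$ and put
\[
\rho=\sum_\alpha A_\alpha^*A_\alpha,\qquad \sigma=1+\rho .
\]
Then $\langle v,\rho v\rangle=\sum_a\|\pi(a\ot v)\|^2$, where $a$ runs over any
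orthonormal basis of $V$. For $b\in V$ define $\ell_b:V\to Z$ by
$\ell_bv=\pi(v\ot b)$. To a subspace $U\subset V$ we assign the operator
\[
M_U=\sum_b\ell_b\,\sigma^{-1}\ell_b^*
\]
on $Z$, where $b$ runs over an orthonormal basis of $U$. It is positive
semidefinite and independent of the basis.

Let $0<\theta<1$. We call $\pi$ \emph{contracting} with constant $\theta$ if,
for every subspace $U$ of codimension at most $r$, the operator $M_U$ is
invertible and $\tr M_U^{-1}\leq\theta^2$. This property depends on the choice
of the presentation.

\begin{proposition}
\label{p2.1}
Suppose $\pi$ is contracting with constant $\theta$, and put
$C=\theta/(1-\theta)$. Then

a) for every $n\geq2$ and every $U\subset V$ of codimension at most $r$ there
is a linear map
\[
S_{n,U}:G_{n-2}\ot Z\to G_{n-1}\ot U
\]
such that $\pi_{n-1}S_{n,U}=1$ and $\|S_{n,U}\|\leq C$;

b) $h_R(t)=(1-dt+rt^2)^{-1}$.
\end{proposition}

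\begin{proof}
a) Let $b$ run over an orthonormal basis of $U$. Define
\[
X_b=\sigma^{-1}\ell_b^*M_U^{-1}:Z\to V,\qquad B_b=\pi(1\ot X_b):V\ot Z\to Z .
\]
Then $\sum_b\ell_bX_b=1$. The Hilbert--Schmidt norm of $B_b$ is given by
$\|B_b\|_2^2=\tr(X_b^*\rho X_b)$, so
\begin{equation}
\label{hs}
\sum_b\|X_b\|_2^2+\sum_b\|B_b\|_2^2=\sum_b\tr(X_b^*\sigma X_b)
=\tr M_U^{-1}\leq\theta^2 .
\end{equation}

We use induction on $n$, for all $U$ at once. Given $\xi\in G_{n-2}\ot Z$, put
\[
\phi_b=(1\ot X_b)\xi\in G_{n-2}\ot V .
\]
If $n=2$, put $\chi_b=0$. If $n\geq3$, the vector
$\pi_{n-2}\phi_b=(1\ot B_b)\xi$ lies in $G_{n-3}\ot Z$. Since $\ker\ell_b$ has
codimension at most $r$, we may put
\[
\chi_b=S_{n-1,\ker\ell_b}\,\pi_{n-2}\phi_b\in G_{n-2}\ot\ker\ell_b .
\]
In both cases $\phi_b-\chi_b\in G_{n-1}$ and $(1\ot\ell_b)\chi_b=0$. Define
\[
S_{n,U}\xi=\sum_b(\phi_b-\chi_b)\ot b\in G_{n-1}\ot U .
\]
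Then $\pi_{n-1}S_{n,U}\xi=\sum_b(1\ot\ell_bX_b)\xi=\xi$. The vectors $b$ are
orthonormal, so (\ref{hs}) and the induction hypothesis give
\[
\|S_{n,U}\xi\|\leq\Bigl(\sum_b\|\phi_b\|^2\Bigr)^{1/2}
+\Bigl(\sum_b\|\chi_b\|^2\Bigr)^{1/2}\leq(\theta+C\theta)\|\xi\|=C\|\xi\| .
\]

b) By a), the map $\pi_{n-1}:G_{n-1}\ot V\to G_{n-2}\ot Z$ is surjective. Its
kernel is $G_n$. Hence $\dim G_n=d\dim G_{n-1}-r\dim G_{n-2}$ for $n\geq2$.
\end{proof}

\begin{remark}
For generic $R$ with $r\leq d^2/4$ the series in b) is well known, see
\cite[Ch.~6]{PP}, and \cite{MFG} for the language of spin chains. What we need
is the bound in a), which does not depend on $n$.
\end{remark}

Next we pass from the last bond to a bond inside the chain. For $u,w\in V$ put
\[
V_u=\{v:\pi(u\ot v)=0\},\qquad V^w=\{v:\pi(v\ot w)=0\}.
\]
We call $(u,w)$ a \emph{separating pair} for $\pi$ if
\[
\pi(u\ot w)=0,\qquad \pi(V^w\ot V_u)=Z,
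\]
and the four maps $\pi(\,\cdot\ot u)$, $\pi(u\ot\cdot\,)$,
$\pi(\,\cdot\ot w)$, $\pi(w\ot\cdot\,)$ from $V$ to $Z$ are surjective.

\begin{proposition}
\label{p2.2}
Suppose $\pi$ and $\pi'$ are contracting with constant $\theta$, and $\pi$ has
a separating pair $(u,w)$. Then there is a constant $K$ such that
\begin{equation}
\label{glue}
\dist(\varphi,G_{i+j})\leq K\|P_i\varphi\|\qquad
\text{for all } i,j\geq1,\ \varphi\in G_i\ot G_j .
\end{equation}
It is bounded in terms of $\theta$, $\|\pi\|$, $\|u\|$, $\|w\|$ and the norms
of right inverses of $\pi(\,\cdot\ot u)$, $\pi(w\ot\cdot\,)$ and
$\pi|_{V^w\ot V_u}$.
\end{proposition}

\begin{proof}
We first construct linear maps $T_i:G_{i-1}\ot V\to G_i$, bounded uniformly in
$i$, such that $T_i\phi-\phi\in G_{i-1}\ot u$ for all $\phi$. Take $T_1=1$. Let
$i\geq2$, and let $Y$ be a right inverse of $\ell_u$. For
$\phi\in G_{i-1}\ot V$ put
\[
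\eta=(1\ot Y)\pi_{i-1}\phi\in G_{i-2}\ot V,\qquad
\tilde\eta=\eta-S_{i-1,\ker\ell_u}\pi_{i-2}\eta ,
\]
where the last term is omitted if $i=2$. Then $\tilde\eta\in G_{i-1}$ and
$(1\ot\ell_u)\tilde\eta=\pi_{i-1}\phi$. So $T_i\phi=\phi-\tilde\eta\ot u$ lies
in $G_i$, and
\[
\|T_i\|\leq1+\|u\|\,\|Y\|\,\|\pi\|\,(1+C\|\pi\|).
\]
The same construction for $\pi'$ and $w$ gives uniformly bounded maps
$T'_j:V\ot G_{j-1}\to G_j$ such that $T'_j\phi-\phi\in w\ot G_{j-1}$.

Let $X:Z\to V^w\ot V_u$ be a right inverse of $\pi$. Given
$\varphi\in G_i\ot G_j$, we have $\pi_i\varphi\in G_{i-1}\ot Z\ot G_{j-1}$. Put
\[
\phi=(1\ot X\ot1)\pi_i\varphi,\qquad \psi=(T_i\ot T'_j)\phi\in G_i\ot G_j .
\]
The difference $\psi-\phi$ belongs to
\[
G_{i-1}\ot\bigl(u\ot V_u+V^w\ot w+\C\,u\ot w\bigr)\ot G_{j-1},
\]
and $\pi$ vanishes on the space in parentheses. Hence
$\pi_i\psi=\pi_i\phi=\pi_i\varphi$, that is, $\varphi-\psi\in G_{i+j}$.
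Finally,
$\|\psi\|\leq\|T_i\|\,\|T'_j\|\,\|X\|\,\|\pi\|\,\|P_i\varphi\|$.
\end{proof}

The constant $K$ may be very large, and the next statement puts no restriction
on it.

\begin{proposition}
\label{p2.3}
If (\ref{glue}) holds, then $\gamma_n\geq\gamma$ for all $n\geq2$, where
$\gamma>0$ depends only on $K$.
\end{proposition}

\begin{proof}
Fix $n\geq2$. For $0\leq x\leq n$ let $L_x$ and $N_x$ be the orthogonal
projections onto $G_x\ot V^{\ot(n-x)}$ and $V^{\ot x}\ot G_{n-x}$. The sequence
$L_x$ decreases, the sequence $N_x$ increases, and $L_x$ commutes with $N_y$
for $x\leq y$. For $1\leq x\leq n-1$ the operator $Q_x=L_xN_x$ is the
projection onto $G_x\ot G_{n-x}$, and
\[
Q_x=L_{x-1}N_{x+1}-N_{x+1}(L_{x-1}-L_x)-L_x(N_{x+1}-N_x).
\]
The first term on the right commutes with $P_x$.

Let $\psi$ be a unit eigenvector of $H_n$ with eigenvalue $\gamma_n$. Both
$\psi$ and $Q_x\psi$ are orthogonal to $G_n$. So (\ref{glue}) gives
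$\|Q_x\psi\|\leq K\|P_xQ_x\psi\|$, and therefore
\begin{equation}
\label{cut}
\|Q_x\psi\|^2\leq3K^2\bigl(\|P_x\psi\|^2+\|(L_{x-1}-L_x)\psi\|^2
+\|(N_{x+1}-N_x)\psi\|^2\bigr).
\end{equation}
Put $g_1=1$ and $g_m=\min(1,\gamma_2,\dots,\gamma_m)$. The operator $H_n-P_x$
is the Hamiltonian of two disjoint chains of lengths $x$ and $n-x$. Hence
\begin{equation}
\label{split}
\gamma_n\geq\|P_x\psi\|^2+g_{\max(x,n-x)}\|(1-Q_x)\psi\|^2 .
\end{equation}

We use these inequalities in two ways. First, the projections $L_{x-1}-L_x$
and $N_{x+1}-N_x$ are dominated by $1-Q_x$. So (\ref{cut}) implies
\[
1\leq(1+6K^2)\bigl(\|P_x\psi\|^2+\|(1-Q_x)\psi\|^2\bigr),
\]
and (\ref{split}) gives $\gamma_n\geq g_{n-1}/(1+6K^2)$. Thus
\begin{equation}
\label{crude}
g_n\geq(1+6K^2)^{-n}.
\end{equation}

Second, suppose $\gamma_n\leq1$ and sum (\ref{cut}) over $x$. The projections
$L_{x-1}-L_x$ are mutually orthogonal, and so are the projections
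$N_{x+1}-N_x$. We get
\[
\sum_{x=1}^{n-1}\|Q_x\psi\|^2\leq3K^2(\gamma_n+2)\leq9K^2 .
\]
If $2k<n\leq3k$, there is consequently an $x$ with $k\leq x\leq2k$ and
$\|Q_x\psi\|^2\leq9K^2/k$. For this $x$ we have $\max(x,n-x)\leq2k$, and
(\ref{split}) gives $\gamma_n\geq(1-9K^2/k)g_{2k}$. The last inequality is
trivial if $\gamma_n>1$. So for all $k\geq1$
\begin{equation}
\label{fine}
g_{3k}\geq(1-9K^2/k)\,g_{2k}.
\end{equation}

Let $k_0=\lceil18K^2\rceil+3$ and $k_{s+1}=\lfloor3k_s/2\rfloor$. Then
$2k_{s+1}\leq3k_s$ and $k_{s+1}\geq4k_s/3$. By (\ref{crude}) and (\ref{fine}),
\[
\inf_ng_n\geq(1+6K^2)^{-2k_0}\prod_{s\geq0}
\Bigl(1-\tfrac12\bigl(\tfrac34\bigr)^s\Bigr)>0 .\qedhere
\]
\end{proof}

\begin{remark}
The orthogonal differences $L_{x-1}-L_x$ are those of the martingale method of
Nachtergaele \cite{Na}. The recursion over scales, with an average over the
position of the cut, follows the scheme used by Bertini, Cancrini and Cesi
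\cite{BCC} for Glauber dynamics and by Kastoryano and Lucia \cite{KL} for
frustration-free Hamiltonians. The criteria of \cite{Na} and \cite{KL} ask for
a certain overlap to be small, whereas (\ref{glue}) only asks for $K$ to be
finite.
\end{remark}

We now collect these results and allow $R$ to vary.

\begin{proposition}
\label{p2.4}
Suppose $R$ has a presentation $\pi$ such that

i) $\pi$ and $\pi'$ are contracting;

ii) $\pi$ has a separating pair.

\noindent Then there are $\gamma>0$ and a neighborhood $\mathcal N$ of $R$ in
$\Gr(r,V\ot V)$ such that for every $\tilde R\in\mathcal N$

a) $h_{\tilde R}(t)=(1-dt+rt^2)^{-1}$;

b) $\gamma_n(\tilde R)\geq\gamma$ for all $n\geq2$.
\end{proposition}

\begin{proof}
Let $\tilde R$ be close to $R$, with projection $\tilde P$. Then
$\tilde\pi=\pi\tilde P$ is a presentation of $\tilde R$ close to $\pi$. The
subspaces of $V$ of codimension at most $r$ form a compact set. Hence
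$\tilde\pi$ and $\tilde\pi'$ are contracting, with one constant for all
$\tilde R$ in a neighborhood of $R$.

Let $(u,w)$ be a separating pair for $\pi$. Surjectivity of a linear map is an
open condition, and the kernel and the Moore--Penrose right inverse of a
surjective map depend on it continuously. So if $\tilde w$ is the orthogonal
projection of $w$ onto $\ker\tilde\pi(u\ot\cdot\,)$, then $(u,\tilde w)$ is a
separating pair for $\tilde\pi$, and the quantities listed in Proposition
\ref{p2.2} are bounded near $R$. Now a) follows from Proposition \ref{p2.1},
and b) from Propositions \ref{p2.2} and \ref{p2.3}.
\end{proof}

\begin{remark}
\label{ring}
A uniform gap for open chains gives one for long rings. Indeed, if
$H_n^\circ=H_n+P_{n,1}$, then the inequality of Knabe \cite{Kn} says that
\[
(H_n^\circ)^2\geq\frac{m-1}{m-2}\Bigl(\gamma_m-\frac1{m-1}\Bigr)H_n^\circ
\qquad(m>2,\ n>2m),
\]
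and the coefficient is positive for large $m$. For $r<d$ the ring has the zero
mode $v^{\ot n}$ found in Section \ref{s1}.
\end{remark}

\section{Applications}
\label{s3}

1). Let $R$ be a wide subspace of $S^2V$ or $\Lambda^2V$. We will verify the
hypotheses of Proposition \ref{p2.4}.

Start with any presentation $\pi$. For an $r\times r$ matrix $D$ put
\[
\rho(D)=\sum_{\alpha,\beta}D_{\alpha\beta}A_\alpha^*A_\beta .
\]
The operator $\rho$ attached to $g\pi$ is $\rho(g^*g)$. In particular
$\rho(D)\geq0$ for $D\geq0$. Let $\mu=2r+\frac1{2r}$, and consider the function
\[
F(D)=\log\det(1+\rho(D))-\mu\log\det D
\]
on positive definite matrices. We claim that it attains a minimum.

Let $p$ be an orthogonal projection of rank $s\geq1$ on $Z$. The kernel of
$\rho(p)$ is the common kernel of the matrices
$\sum_\beta p_{\alpha\beta}A_\beta$, and these span a space of dimension $s$.
By (\ref{wide}), $\rho(p)$ has rank at least $2rs+1$. Projections form a
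compact set, so there is $c\in(0,1]$ such that each such $\rho(p)$ has at
least $2rs+1$ eigenvalues not less than $c$.

Let $D$ have eigenvalues $e^{t_1}\geq\dots\geq e^{t_r}$, and write
$t^+=\max(t,0)$. For each $s$ we have $D\geq e^{t_s}p$ for a projection $p$ of
rank $s$. Hence the $2rs+1$ largest eigenvalues of $1+\rho(D)$ are at least
$1+ce^{t_s}\geq ce^{t_s^+}$. All its eigenvalues are at least $1$. Therefore
\[
\log\det(1+\rho(D))\geq t_1^++2r\sum_st_s^++d\log c
\geq\Bigl(2r+\frac1r\Bigr)\sum_st_s^++d\log c .
\]
It follows that $F(D)\geq\frac1{2r}\sum_s|t_s|+d\log c$, which proves the
claim.

Let the minimum be attained at $D_0$, and replace $\pi$ by $D_0^{1/2}\pi$. The
new function is $F(D_0^{1/2}DD_0^{1/2})$ plus a constant, so it has its minimum
at $D=1$. Its derivative there vanishes:
\[
\tr(\sigma^{-1}A_\alpha^*A_\beta)=\mu\,\delta_{\alpha\beta}.
\]
Now we use parity. Computing $M_V$ in the standard basis, we find
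\begin{equation}
\label{parity}
(M_V)_{\beta\alpha}=\tr(A_\beta^T\sigma^{-1}\bar A_\alpha)
=\tr(A_\beta\,\sigma^{-1}A_\alpha^*)=\mu\,\delta_{\alpha\beta}.
\end{equation}
Parity also gives, for a unit vector $b$,
\[
\|\ell_bv\|^2=\|\pi(b\ot v)\|^2\leq\langle v,\sigma v\rangle,
\]
so that $\ell_b\sigma^{-1}\ell_b^*\leq1$. If $U$ has codimension at most $r$,
then $M_U=M_V-M_{U^\perp}\geq\mu-r$, and
\[
\tr M_U^{-1}\leq\frac r{\mu-r}=\frac{2r^2}{2r^2+1}<1 .
\]
Thus $\pi$ is contracting, and so is $\pi'=\pm\pi$. This way of choosing a
basis, by minimizing a logarithmic determinant, is a variant of the scaling
arguments of Barthe \cite{Ba}, Forster \cite{Fo} and Gurvits \cite{Gu}.

To find a separating pair we use the following fact, due to Bre\v sar and
\v Semrl \cite{BS}. \emph{If $\mathcal F$ is an $r$-dimensional space of linear
maps between finite dimensional complex vector spaces, and all its nonzero
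elements have rank at least $r$, then the evaluation $A\mapsto Av$ is injective
on $\mathcal F$ for some vector $v$.} For completeness we give the proof.
Choose $v$ with $k=\dim\mathcal Fv$ maximal, and $B_1,\dots,B_k\in\mathcal F$
such that the $B_iv$ form a basis of $\mathcal Fv$. Suppose $Av=0$ with
$0\neq A\in\mathcal F$, so that $k<r$. For any vector $y$ and any $t\neq0$ the
vectors $B_1(v+ty),\dots,B_k(v+ty)$ and $Ay=t^{-1}A(v+ty)$ are linearly
dependent. Letting $t\to0$ we get $Ay\in\mathcal Fv$. So $A$ has rank at most
$k<r$, a contradiction.

Let $\mathcal F$ be the span of the $A_\alpha$. By (\ref{wide}) its nonzero
elements have rank greater than $2r$. Evaluation at $v$ is injective on
$\mathcal F$ exactly when $\pi(\,\cdot\ot v)$ is surjective, and then
$\pi(v\ot\cdot\,)$ is surjective by parity. Choose a vector $u$ with this
property. The subspace $V_u$ has codimension $r$, so the restriction to $V_u$
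of a nonzero element of $\mathcal F$ has rank greater than $r$. Hence we can
choose $w\in V_u$ with the same property. The subspace $V^w$ also has
codimension $r$, and a bilinear form of rank greater than $2r$ cannot vanish
on $V^w\times V_u$. This means that no nonzero linear functional on $Z$
vanishes on $\pi(V^w\ot V_u)$. So $(u,w)$ is a separating pair.

Proposition \ref{p2.4} now yields our main result.

\begin{proposition}
\label{p3.1}
Let $R$ be an $r$-dimensional subspace of $S^2V$ or of $\Lambda^2V$ such that
$\dim\supp R'>2r\dim R'$ for all nonzero subspaces $R'\subset R$. Then the
chain is frustration-free and gapped, and $h_R(t)=(1-dt+rt^2)^{-1}$. The same
holds, with a common lower bound for the gap, for all subspaces in a
neighborhood of $R$ in $\Gr(r,V\ot V)$, whether or not they have definite
parity.
\end{proposition}

\medskip
2). Let $E=S^2V$ or $\Lambda^2V$, and let us see when a random subspace of $E$
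is wide. For each $s$ the pairs $R'\subset R$ with $\dim R'=s$ and
$\dim\supp R'\leq2rs$ form a closed subvariety of a flag variety, since the
last condition bounds the rank of a matrix. A flag variety is projective, so
the image of this subvariety in $\Gr(r,E)$ is closed. Thus the wide subspaces
form a Zariski open set, and it suffices to find one of them.

An $s$-dimensional space of polynomials in one variable of degree less than
$r$ has at most $r-s$ common zeros. For $d\geq2r^2+1$ consider
\[
R=\Bigl\{\sum_{i=1}^df(i)\,e_i\ot e_i:\ \deg f<r\Bigr\}\subset S^2V .
\]
The support of an $s$-dimensional subspace of $R$ has dimension at least
$d-r+s$, and $d-r+s-2rs\geq d-2r^2>0$. For $d\geq2r^2+2$ put
$m=\lfloor d/2\rfloor$ and consider
\[
R=\Bigl\{\sum_{i=1}^mf(i)\,(e_{2i-1}\ot e_{2i}-e_{2i}\ot e_{2i-1}):\
\deg f<r\Bigr\}\subset\Lambda^2V .
\]
Here the support has dimension at least $2(m-r+s)$, and
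$m-r+s-rs\geq m-r^2>0$. So both subspaces are wide.

A nonempty Zariski open subset of $\Gr(r,E)$ is path connected. A path in it
is covered by finitely many of the neighborhoods of Proposition \ref{p3.1}. We
have proved

\begin{proposition}
\label{p3.2}
Let $r\geq1$. Suppose that $E=S^2\C^d$ and $d\geq2r^2+1$, or that
$E=\Lambda^2\C^d$ and $d\geq2r^2+2$. Then

a) the gapless subspaces are contained in a proper algebraic subvariety of
$\Gr(r,E)$, namely the variety of subspaces which are not wide;

b) a random subspace $R\in\Gr(r,E)$, real or complex, defines a
frustration-free chain which is gapped with probability one;

c) any two wide subspaces are joined by a path in $\Gr(r,E)$ along which the
dimensions of the spaces $G_n$ are constant and the gaps $\gamma_n$ have a
common positive lower bound.
\end{proposition}

By Remark \ref{ring}, statement b) holds for periodic boundary conditions too.

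For $E=V\ot V$ a gap with positive probability was proved by Lemm \cite{Le}
when $r<d$, and by Jauslin and Lemm \cite{JL} when $r<d^2/4$. For real
symmetric interactions of rank one, Hunter-Jones and Lemm \cite{HL} proved a
gap with probability tending to one as $d\to\infty$. Their result holds on all
graphs of bounded degree, and for the chain it gives probability at least
$0.99$ when $d\geq15$. These proofs use finite-size criteria, which are
verified on the event that $\|P_1P_2\|$ is small. In $S^2V$ or $V\ot V$ that
event never has full measure, because $\|P_1P_2\|$ is close to $1$ whenever
$R$ nearly contains a vector $v\ot v$. Proposition \ref{p3.2} covers these
interactions as well. Parent Hamiltonians of generic matrix product states are
gapped by the theorem of Fannes, Nachtergaele and Werner \cite{FNW}, but they
form a different class. Their ground spaces have bounded dimension, while here
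$\dim G_n$ grows exponentially.

For $r=1$ neither bound on $d$ can be lowered. If $d=2$, an entangled
symmetric vector gives a gapless chain by the criterion of \cite{BG}. If
$d\leq3$, a nonzero skew tensor has rank two, and the chain contains the
Heisenberg ferromagnet as an invariant sector.

\medskip
3). A subspace $R\subset\Lambda^2V$ of any dimension defines a
frustration-free chain, since all symmetric tensors are zero modes. We show
that for large $r$ the conclusion of Proposition \ref{p3.2} is reversed.

Let $d\geq2$ and $m=\lfloor d/2\rfloor$. Take a basis of $V$ consisting of
$x_1,\dots,x_m$, $y_1,\dots,y_m$ and, if $d$ is odd, one more vector $z$. Let
$R_0\subset\Lambda^2V$ be spanned by the elements
\[
[x_i,x_j],\qquad[y_i,y_j],\qquad[x_i,y_j]+[x_j,y_i],\qquad[z,v]\quad(v\in V).
\]
Its dimension is $r_0=\binom d2-\binom m2$. In $\mathcal A_{R_0}$ the
expression $[x_k,[x_i,y_j]]$ is symmetric in $k,i$ and skew in $i,j$, so it
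vanishes. In the same way $[y_k,[x_i,y_j]]=0$. Hence all commutators of
generators are central, and $\mathcal A_{R_0}$ is spanned by ordered monomials
in $\nu=d+\binom m2$ elements. This gives
\begin{equation}
\label{poly}
\dim G_n\leq(n+1)^\nu
\end{equation}
for $R_0$, and therefore for every $R\supset R_0$. For fixed $n$, inequality
(\ref{poly}) is a Zariski open condition on $R$. So if $r\geq r_0$, a random
$R\in\Gr(r,\Lambda^2V)$ satisfies (\ref{poly}) for all $n$ with probability
one.

Fix such an $R$. We have $H_n\leq\hat H_n$, where $\hat H_n$ is the Hamiltonian
of the whole space $\Lambda^2V$, that is, of the ferromagnet. We use its spin
waves as trial states. For $l\geq3$ put
\[
\Omega=e_1^{\ot l},\qquad
\Phi=\sum_{x=1}^lf(x)\,e_1^{\ot(x-1)}\ot e_2\ot e_1^{\ot(l-x)},
\]
where $f(x)$ is proportional to $\sin\frac{(x-1)\varpi}{l-1}$, with
$\varpi=\arccos(-1)$, and $\|\Phi\|=1$. Then $\hat H_l\Omega=0$ and
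\[
\varepsilon_l:=\langle\Phi,\hat H_l\Phi\rangle
=\frac12\sum_{x=1}^{l-1}|f(x+1)-f(x)|^2=1-\cos\frac{\varpi}{l-1}.
\]
Divide the chain into $p=\lfloor n/l\rfloor$ blocks of length $l$, and put
$e_1$ on the remaining sites. Put $\Phi$ on $\nu+1$ of the blocks and $\Omega$
on the others. This gives $\binom p{\nu+1}$ orthonormal vectors. Since
$f(1)=f(l)=0$, they are annihilated by every term of $\hat H_n$ which does not
lie inside a block. So on their span the quadratic form of $\hat H_n$ equals
$(\nu+1)\varepsilon_l$ times the squared norm.

For fixed $l$ and all large $n$ we have $\binom p{\nu+1}>(n+1)^\nu$. By
(\ref{poly}) the span then contains a nonzero vector orthogonal to $G_n$, and
$\gamma_n\leq(\nu+1)\varepsilon_l$. Since $\varepsilon_l\to0$ as $l\to\infty$,
we arrive at

\begin{proposition}
\label{p3.3}
Let $d\geq2$ and $\binom d2-\binom{\lfloor d/2\rfloor}2\leq r\leq\binom d2$. A
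random subspace $R\in\Gr(r,\Lambda^2\C^d)$, real or complex, defines a
frustration-free chain, and $\gamma_n(R)\to0$ with probability one.
\end{proposition}

Thus for every $d\geq4$ a typical skew interaction is gapped when its rank is
small and gapless when its rank is large, in both cases with probability one.

We do not determine what happens for the ranks between those of Propositions
\ref{p3.2} and \ref{p3.3}, and we do not treat lattices of higher dimension.
Nor do we prove a gap with probability one for $E=V\ot V$. Proposition
\ref{p2.4} is valid there, but our construction of a contracting presentation
depends on parity, through (\ref{parity}) and the estimate following it.

\end{document}
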